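# Wall-crossing decompositions of toric stacks are unique up to mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated GIT wall-crossing gives semiorthogonal decompositions of the derived category of a toric stack. Kite and Segal proved that the multiplicities of the factors do not depend on the choices made, and suggested that the decompositions themselves are related by mutations. We prove this for tori of any rank, with no properness, Fano or quasi-symmetry hypothesis.

## 1. Introduction

Let a complex torus $T$ with character lattice $\Lambda$ act on $V=\mathbb C^n$ with weights $q_1,\dots,q_n$ spanning $\Lambda_{\mathbb R}$. Put $d=\sum q_i$. For a $T$-stable subvariety $Y\subset V$ write $D(Y)=D^b\mathrm{coh}[Y/T]$. A *phase* is the semistable locus $X\subset V$ of a generic character, so $[X/T]$ is a smooth toric Deligne–Mumford stack, possibly empty.

Let $X_\pm$ be phases separated by a wall. Let $\lambda$ be the primitive normal cocharacter, positive on the side of $X_+$, and suppose $\kappa=\lambda(d)\ge0$. The wall determines a phase $Z$ for the action of $T/\lambda$ on $V^\lambda$. By [BFK, Theorem 5.2.1], each choice of window gives a decomposition
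$$D(X_+)=\big\langle D(X_-),\ \underbrace{D^b[Z/(T/\lambda)],\dots,D^b[Z/(T/\lambda)]}_{\kappa}\big\rangle. \tag{1}$$

The *wall-crossing algorithm* applies (1) repeatedly until it reaches a minimal phase, meaning one whose closed chamber contains $-d$. It then treats each of the other factors in the same way. Every nonzero factor of the output is the derived category of a minimal phase for the weights lying in some subspace $H\subset\Lambda_{\mathbb R}$. We call $H$ the *label* of the factor. The output depends on a path, a window at each wall, and independent choices of the same kind inside every factor.

**Previous results.** Kite and Segal [KS, Theorem A] proved that the number of factors with a given label is independent of the choices. Huang and Zhou [HZ] found a recursion for these numbers. Using work of Horja and Katzarkov [HK], they also proved the conjecture of [KS] that identifies them with multiplicities of the GKZ discriminant.

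These results count factors, and do not compare the subcategories. On that question [KS, §3.3] says: "Presumably the different decompositions resulting from different choices of paths are always related by mutations, but we haven't checked this." I know of no earlier proof, even for general $T$ of rank two. The statement is not formal, since there are smooth projective varieties whose full exceptional collections form infinitely many braid group orbits [No].

**Theorem A.** *For every $(T,V)$ and every phase $X$, any two outputs of the algorithm for $D(X)$ are related by a finite sequence of label-preserving mutations. Their mutation class is invariant under tensoring with line bundles. Every window equivalence across a wall with $\kappa=0$ carries the class of one phase to the class of the other.*

Counting labels recovers [KS, Theorem A]. Mutations are really needed. For the Hirzebruch surface $\mathbb F_1$, one path produces four line bundles, while the other produces a collection containing a sheaf on the exceptional curve. Uniqueness up to mutation is also the form of uniqueness predicted by the noncommutative minimal model program [HL2].

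**Corollary B.** *If $[X/T]$ is proper, all the full exceptional collections produced by the algorithm lie in one orbit of the braid group, up to shifts.*

These are the collections in the wall-crossing proof [BFK, Theorem 5.2.3] of Kawamata's theorem [Ka].

When $d=0$, each wall gives a spherical twist of $D(X_+)$, and each output of the algorithm for $Z$ factors it as a product $T_1\cdots T_m$ of spherical twists [HLSh; KS, §4.1].

**Corollary C.** *The labelled tuple $(T_1,\dots,T_m)$ is independent of the output up to Hurwitz moves. In particular, the subgroup of autoequivalences that it generates is independent of the output.*

**Method.** As in [KS], we reduce to comparing the two ways around a face of codimension two. We show that both are described by filtrations of one category, generated by the line bundles in an infinite strip. Each filtration comes from sliding a convex polygon along the strip. We interpolate between the two polygons by taking convex hulls of their translates.

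Describing windows by polytopes and Koszul complexes is an idea from [BH, ŠV, HLSa]. The truncations in §5.5 are modelled on [Or].

## 2. Markings

Triangulated categories are idempotent complete and subcategories are thick. We write $\mathcal T/\mathcal K$ for the idempotent completion of the Verdier quotient. $\operatorname{Hom}$ includes all shifts, and in $\langle\mathcal A,\mathcal B\rangle$ we have $\operatorname{Hom}(\mathcal B,\mathcal A)=0$.

We consider semiorthogonal decompositions with labelled factors, ignoring zero factors. A *mutation* replaces adjacent factors $\mathcal A,\mathcal B$ by $\mathcal B,\mathcal A'$, where $\langle\mathcal A,\mathcal B\rangle=\langle\mathcal B,\mathcal A'\rangle$ and $\mathcal A'$ has the label of $\mathcal A$, or does the reverse. A *marking* of a category is a mutation class of labelled decompositions. Equivalences transport markings, and a decomposition with marked factors determines a marking by refinement.

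Call a category *mutable* if every semiorthogonal component is admissible. Components of a mutable category are mutable.

**Lemma 2.1.**

(a) *Suppose $\langle\mathcal A,\mathcal B\rangle=\langle\mathcal B,\mathcal A'\rangle$ with $\mathcal A,\mathcal B$ marked. Mark $\mathcal A'$ through $\mathcal A\simeq\langle\mathcal A,\mathcal B\rangle/\mathcal B\simeq\mathcal A'$. Then the two decompositions determine the same marking.*

(b) *Let $\mathcal T=\langle\mathcal T_1,\dots,\mathcal T_m\rangle$, $\mathcal K_i\subset\mathcal T_i$ and $\mathcal K=\langle\mathcal K_1,\dots,\mathcal K_m\rangle$. Then $\mathcal T/\mathcal K=\langle\mathcal T_1/\mathcal K_1,\dots,\mathcal T_m/\mathcal K_m\rangle$. If $\mathcal T$ is mutable and the $\mathcal K_i$ are admissible, then $\mathcal K$ is admissible. In that case markings of all $\mathcal K_i$ and $\mathcal T_i/\mathcal K_i$ give the same marking of $\mathcal T$, whether they are first assembled into the $\mathcal T_i$ or into $\mathcal K$ and $\mathcal T/\mathcal K\simeq\mathcal K^\perp$.*

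(c) *For a phase $X$, the category $D(X)$ is mutable. If $D(X)=\langle\mathcal A,\mathcal B\rangle$, then $D(X)=\langle\mathcal B,\mathcal A(d)\rangle$. Markings of $\mathcal A$ and $\mathcal B$ give the same marking through both decompositions.*

*Proof.* (a) Move the factors of $\mathcal A$, starting with the last, past the factors of $\mathcal B$ one at a time. These mutations exist because $\mathcal B$, and hence each initial segment of its decomposition, is left admissible.

(b) The projection functors preserve $\mathcal K$, so the adjunctions defining the decomposition descend to the quotient. For the rest, write $\mathcal T_i=\langle\mathcal K_i^\perp,\mathcal K_i\rangle$, move the complements to the left past the $\mathcal K_j$, and use (a).

(c) The stack $[X/T]$ is proper over $\operatorname{Spec}\mathbb C[V]^T$, hence over an affine space. Its diagonal is built from external products of line bundles, so $D(X)$ has a strong generator by the argument of [BV, Theorem 3.1.4]. In an idempotent complete, strongly generated category that is proper over a noetherian ring, every left or right admissible subcategory is admissible and has the same three properties [Ne, Corollary 0.8]. Thus $D(X)$ is mutable.

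The canonical bundle is $\mathcal O(-d)$. Duality over the affine space shows that $\operatorname{Hom}(F,G)=0$ if and only if $\operatorname{Hom}(G,F(-d))=0$. Hence ${}^\perp\mathcal B=\mathcal A(d)$. In particular, mutating the first factor of any decomposition to the last place twists it by $d$. Do this to each factor of $\mathcal A$ in turn. ∎

By (a), if $\mathcal K$ is left or right admissible in $\mathcal T$, then markings of $\mathcal K$ and $\mathcal T/\mathcal K$ determine a marking of $\mathcal T$. It does not matter which orthogonal represents the quotient. The same applies to finite filtrations.

## 3. Windows

Let $z_i$ be the coordinates on $V$, so that $z_i:\mathcal O(\chi)\to\mathcal O(\chi+q_i)$. For $T$-stable open $Y\subset V$, the $\mathcal O(\chi)$ generate $D(Y)$. This section does not use that the weights span.

For a real linear form $\lambda$ on $\Lambda_{\mathbb R}$, put $Y^\lambda=Y\cap\{z_i=0\text{ if }\lambda(q_i)\ne0\}$. The category $D(Y^\lambda)$ splits into weight summands $D(Y^\lambda)_k$, where $\mathcal O(\chi)$ has weight $\lambda(\chi)$. Let $\mathrm{gr}^\lambda_kF$ be the weight $k$ part of the derived restriction of $F$ to $Y^\lambda$. The *$\lambda$-weights* of $F$ are the $k$ for which this is nonzero. Put
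$$\eta_\lambda=-\sum_{\lambda(q_i)<0}\lambda(q_i).$$
For integral $\lambda$, let $S_\lambda$ be the set of $v\in Y$ for which $\lim_{t\to0}\lambda(t)v$ exists in $Y$.

We use the following case of Halpern-Leistner's theorem.

**Theorem 3.1** ([HL, Lemma 2.9, Theorems 2.10 and 3.29]). *Suppose that $S_{\lambda_1},\dots,S_{\lambda_p}$ are disjoint and that each $\bigcup_{i\ge j}S_{\lambda_i}$ is closed in $Y$. Let $S$ be their union and $\mathcal N$ the category of objects supported on $S$. For $w\in\mathbb Z^p$, let $D_{\ge w}$ consist of the objects with $\lambda_j$-weights $\ge w_j$ for all $j$. Let $D_{<w}$ consist of those with $\lambda_j$-weights $<w_j+\eta_{\lambda_j}$ for all $j$. Then*
$$D(Y)=\langle\mathcal N\cap D_{<w},\ D_{<w}\cap D_{\ge w},\ \mathcal N\cap D_{\ge w}\rangle .$$
*The middle factor, called the window, restricts equivalently to $D(Y\setminus S)$. Restriction is bijective on $\operatorname{Hom}(F,G)$ for $F\in D_{\ge w}$ and $G\in D_{<w}$.*

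It follows that the first two factors generate $D_{<w}$ and the last two generate $D_{\ge w}$.

Now fix a subtorus $T'\subset T$, and write $\chi\mapsto\bar\chi\in\bar\Lambda$ for restriction of characters to $T'$. Let $U\subset V$ be a union of sets $\{f\neq0\}$, where the $f$ are $T'$-invariant monomials. For $A\subset\bar\Lambda_{\mathbb R}$, let $D(U)_A$ be generated by the $\mathcal O(\chi)$ with $\bar\chi\in A$.

Let $\lambda$ be a real linear form on $\bar\Lambda_{\mathbb R}$, and write $q_N=\sum_{i\in N}q_i$. Let $K^-_\lambda(\chi)$ be the Koszul resolution of the restriction of $\mathcal O(\chi)$ to $\{z_i=0\text{ if }\lambda(q_i)<0\}$. Its terms are the $\mathcal O(\chi-q_N)$ with $N\subset\{i:\lambda(q_i)<0\}$. Dually, $K^+_\lambda(\chi)=K^-_{-\lambda}(-\chi)^\vee$ has terms $\mathcal O(\chi+q_N)$ with $N\subset\{i:\lambda(q_i)>0\}$.

**Lemma 3.2.** *Let $k=\lambda(\chi)$. The spaces $\operatorname{Hom}(\mathcal O(\chi'),K^-_\lambda(\chi))$ and $\operatorname{Hom}(K^+_\lambda(\chi),\mathcal O(\chi'))$ vanish if $\lambda(\chi')>k$. If $\lambda(\chi')=k$, the functor $\mathrm{gr}^\lambda_k$ is bijective on both.*

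*Proof.* Compute the first space with the Čech complex of the cover $\{f\neq0\}$. Its terms are the degree $\chi-\chi'$ parts of localizations of $\mathbb C[z_i:\lambda(q_i)\ge0]$ at elements of $\lambda$-degree zero. These rings vanish in negative $\lambda$-degree. Their parts of $\lambda$-degree zero form the Čech complex of $U^\lambda$. The statement for $K^+$ is dual. ∎

Suppose next that $T'$ has rank one, with primitive cocharacter $\lambda$, so $\bar\Lambda=\mathbb Z$. Put
$$X_\pm=U\setminus S_{\mp\lambda},\qquad \eta_\pm=\eta_{\mp\lambda},\qquad Z=U^\lambda,$$
and assume $\kappa=\eta_+-\eta_-\ge0$. Below, $I$ is a finite interval of integers. Parts (a) and (b) of the next lemma are standard.

**Lemma 3.3.**

(a) *If $|I|=\eta_\pm$, then restriction $D(U)_I\to D(X_\pm)$ is an equivalence.*

(b) *If $|I|\ge\eta_-$, then $D(U)_I$ consists of all objects with weights in $I$. If $I'=I\sqcup\{k\}$ is an interval, then $D(U)_I$ is left or right admissible in $D(U)_{I'}$, and $\mathrm{gr}^\lambda_k$ identifies the quotient with $D(Z)_k$.*

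(c) *Suppose that $D(X_-)$ is marked, and that the $D(Z)_k$ have markings which correspond under all twists by characters. Then the $D(U)_I$ with $|I|\ge\eta_-$ have unique markings compatible with the equivalences to $D(X_-)$ in (a) and with all the extensions in (b).*

(d) *For $|I|=\eta_+$ this gives a marking of $D(X_+)$, which we call the induced marking. If $\kappa>0$, it does not depend on $I$.*

*Proof.* (a) Restriction is fully faithful by Theorem 3.1. The Koszul complexes of the unstable locus are exact on $X_\pm$. Their extreme weights differ by $\eta_\pm$ and each occurs once. So every $\mathcal O(\chi)$ is in the image.

(b) Let $\Upsilon_k$ be generated by the $K^-_\lambda(\chi)$ with $\lambda(\chi)=k$. By Lemma 3.2, $\mathrm{gr}^\lambda_k:\Upsilon_k\to D(Z)_k$ is an equivalence. Its inverse is pull-push through $S_\lambda$. On $\Upsilon_k$, the top weight functor $\mathrm{gr}^\lambda_{k+\eta_-}$ differs from $\mathrm{gr}^\lambda_k$ by a shift and a twist by the determinant of the conormal bundle.

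By self-duality of Koszul complexes, the generators of $\Upsilon_k$ are also shifts of the $K^+_{-\lambda}(\chi')$ with $\lambda(\chi')=k+\eta_-$. Lemma 3.2 therefore gives, for $a\le c\le b-\eta_-$,
$$D(U)_{[a,b)}=\langle\Upsilon_a,\dots,\Upsilon_{c-1},\ D(U)_{[c,c+\eta_-)},\ \Upsilon_c,\dots,\Upsilon_{b-\eta_--1}\rangle. \tag{2}$$
Generation follows as in (a). This proves the claim about $I'$. In particular $D(U)_I$ is the kernel of $\mathrm{gr}^\lambda_k$ on $D(U)_{I'}$. Every object lies in some $D(U)_{[a,b)}$, so the description by weights follows.

(c) Each decomposition (2) defines a marking. Consecutive values of $c$ differ by a mutation through $\Upsilon_c$. This mutation commutes with restriction to $X_-$, where $\Upsilon_c$ vanishes. By Lemma 2.1(a) the marking is independent of $c$. Choosing $[c,c+\eta_-)$ inside $I$ gives the compatibility with (b).

(d) Put $\mathcal B=D(U)_{[a+1,a+\eta_+)}$. Two consecutive windows give $D(X_+)=\langle\Upsilon_a,\mathcal B\rangle=\langle\mathcal B,\Upsilon_{a+\kappa}\rangle$, and $\Upsilon_{a+\kappa}=\Upsilon_a(d)$. Apply Lemma 2.1(c). ∎

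Decomposition (1) is (2) with $b-a=\eta_+$ and $c=a$. Our proof also covers outputs that use other values of $c$.

## 4. Reduction to codimension two

For $v\in V$, let $\sigma(v)$ be the cone spanned by the $q_i$ with $z_i(v)\ne0$. The semistable locus of $\theta$ is $V_\theta=\{v:\theta\in\sigma(v)\}$.

We refine the secondary fan to the arrangement of all hyperplanes spanned by weights. From now on, *chambers*, *facets* and *faces* are the relatively open cones of this arrangement. A subspace spanned by weights is an intersection of such hyperplanes, so it contains every face that it meets.

Let $\theta$ be a lattice point of a face $\Gamma$, and let $T'$ be the subtorus with $\bar\Lambda_{\mathbb R}=\Lambda_{\mathbb R}/\langle\Gamma\rangle$. Then $U=V_\theta$ has the form required in §3. For any $\theta'$ and small $\epsilon>0$,
$$V_{\theta+\epsilon\theta'}=\{v\in U:\bar\theta'\in\bar\sigma(v)\}. \tag{3}$$
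Indeed, the tangent cone of $\sigma(v)$ at $\theta$ contains the span of the smallest face of $\sigma(v)$ through $\theta$. That span contains $\langle\Gamma\rangle$, so the tangent cone is $\sigma(v)+\langle\Gamma\rangle$.

For a facet we are thus in the situation of Lemma 3.3, and $\theta$ lies in a chamber for $(T/\lambda,V^\lambda)$. Facets that do not lie in walls of the secondary fan have $Z=\varnothing$ and $X_+=X_-$.

**Theorem 4.1.** *There are markings $\mathfrak m(C)$ of $D(X_C)$, for all $(T,V)$ and all chambers $C$, such that:*

1. *if $-d$ is in the closure of $C$, then $\mathfrak m(C)$ is the one-term decomposition with label $\Lambda_{\mathbb R}$;*
2. *for every facet with $\kappa\ge0$ and every window, $\mathfrak m(C_+)$ is induced by $\mathfrak m(C_-)$ and the marking of $Z$;*
3. *$\mathfrak m(C)$ is invariant under twisting by characters.*

*Theorem 4.1 implies Theorem A.* Applying property 2 to facets with $Z=\varnothing$ shows that $\mathfrak m(C)$ depends only on the chamber of the secondary fan. By induction on the rank and on the length of the path, every output belongs to $\mathfrak m(C)$. Every line bundle comes from a character, so the other assertions are property 3 and the case $\kappa=0$ of property 2. ∎

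We prove Theorem 4.1 by induction on the rank of $T$. Rank zero is trivial. **From now on we assume the theorem for tori of smaller rank.**

Let $\Gamma$ be a face of codimension two with $\bar d\ne0$. Choose integral coordinates $(x,y)$ on $\bar\Lambda\cong\mathbb Z^2$ with $\bar d=(0,\delta)$ and $\delta>0$. Put
$$R=\{i:x(q_i)>0\},\qquad L=\{i:x(q_i)<0\},\qquad \eta=\sum_{R}x(q_i)=-\sum_Lx(q_i)>0.$$
Let $X^R$ and $X^L$ be the phases (3) just to the right and left of the upward vertical ray. Let $X'^R$ and $X'^L$ be those just to the right and left of the downward ray.

Fix an interval $I$ of $\eta$ integers. Lemma 3.3(a), with $\lambda=x$, gives window equivalences
$$\Phi:D(X^R)\to D(X^L),\qquad\Phi':D(X'^R)\to D(X'^L).$$
Every facet around $\Gamma$ in the right half-plane has $\kappa>0$ when crossed downwards. So a marking of $D(X'^R)$ induces, one facet at a time, a marking of $D(X^R)$. The same holds on the left.

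**Theorem 4.2.** *If markings of $D(X'^R)$ and $D(X'^L)$ correspond under $\Phi'$, then the induced markings of $D(X^R)$ and $D(X^L)$ correspond under $\Phi$.*

*Proof of Theorem 4.1, given Theorem 4.2.* Let the *level* $\ell(C)$ be the number of hyperplanes strictly separating $C$ from $-d$. A facet of $C$ is *descending* if it lies in one of them, and *crepant* if its span contains $d$. Crossing these lowers the level by one or preserves it, respectively. We induct on the level.

At level zero, use property 1 as the definition. Twists and crepant equivalences preserve one-term decompositions.

Let $\ell(C)>0$. Each descending facet induces a marking of $D(X_C)$. By Lemma 3.3(d) this marking is independent of the window, and hence invariant under twists. We show that it is also independent of the facet.

Projection along $d$ maps the union of the closed descending facets bijectively onto a convex cone, the image of the closure of $C$. So any two descending facets are joined by a chain in which consecutive members share a face $\Gamma$ of codimension two. At such a $\Gamma$, the vector $\bar d$ lies in the image of $C$. Thus $X^R=X^L=X_C$, and $\Phi,\Phi'$ are identities. The other chambers around $\Gamma$ have lower level, so property 2 holds among them. Theorem 4.2 now says that the two facets induce the same marking. This defines $\mathfrak m(C)$.

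It remains to treat a crepant facet $\Gamma_0$ between chambers $C,C'$ of positive level. The vector $-d$ lies in $\langle\Gamma_0\rangle$ but not in the closure of $\Gamma_0$. So it lies strictly beyond some facet $\Gamma$ of the cone $\Gamma_0$. Modulo $\langle\Gamma\rangle$, the cone $\Gamma_0$ is the ray through $\bar d\neq0$. Hence $\{X^R,X^L\}=\{X_C,X_{C'}\}$, and all other chambers around $\Gamma$ have lower level. By induction $\Phi'$ preserves the markings for every $I$. By Theorem 4.2, so does $\Phi$. ∎

## 5. Proof of Theorem 4.2

Keep $\Gamma$, $\theta$, $T'$ and $U=V_\theta$ as above. Write $z_N\ne0$ to mean that some $z_i$ with $i\in N$ is nonzero.

### 5.1. Categories attached to segments

Put $B=U^{T'}$. It is empty or a phase for $(T/T',V^{T'})$, so its weight summands $D(B)_{\bar\chi}$ are marked.

For $\tau\in\mathbb R$, let $\lambda_\tau$ be a positive multiple of $y-\tau x$, primitive integral if $\tau$ is rational. Let $R_\tau\subset R$ and $L_\tau\subset L$ index the weights killed by $\lambda_\tau$. Let $\mu^R_\tau$ and $\mu^L_\tau$ be the lattice lengths of $\bar q_{R_\tau}$ and $\bar q_{L_\tau}$. Put
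$$\mu_\tau=\min(\mu^R_\tau,\mu^L_\tau),\qquad Z^R_\tau=U^{\lambda_\tau}\cap\{z_{R_\tau}\ne0\},\qquad Z^L_\tau=U^{\lambda_\tau}\cap\{z_{L_\tau}\ne0\}.$$
Each of $Z^R_\tau,Z^L_\tau$ is empty or is the phase $Z$ of a facet around $\Gamma$. Conversely, every nonempty such $Z$ for a non-vertical facet arises in this way.

For a set $J$ of at least $\mu_\tau$ consecutive lattice points on a line $\lambda_\tau=k$, put
$$E_J=D(U^{\lambda_\tau})_J.$$
If $\tau$ is irrational, this is zero or a summand $D(B)_{\bar\chi}$, so it is marked. If $\tau$ is rational, twist so that $k=0$. Then mark $E_J$ by Lemma 3.3(c), applied to $T'/\lambda_\tau\subset T/\lambda_\tau$ acting on $U^{\lambda_\tau}$. The two sides of this wall are $Z^R_\tau$ and $Z^L_\tau$, and its fixed locus is $B$.

These markings are compatible with twists, and have two further properties.

**(E1)** If $J'=J\sqcup\{\bar\chi\}$ is again consecutive, then $E_J$ is a component of $E_{J'}$, and restriction to $B$ identifies the quotient with $D(B)_{\bar\chi}$. The marking of $E_{J'}$ is assembled from these two.

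**(E2)** If $|J|=\mu^R_\tau$, then restriction $E_J\to D(Z^R_\tau)_k$ is an equivalence of marked categories. The same holds for $L$.

Property (E1) is part of Lemma 3.3. For (E2), the equivalence is Lemma 3.3(a), and we may assume one of $Z^R_\tau,Z^L_\tau$ is nonempty. Then $\theta$ lies in a facet or a chamber for $(T/\lambda_\tau,V^{\lambda_\tau})$. In the first case the markings agree by Theorem 4.1 in smaller rank. In the second case $B=\varnothing$ and both sides are the phase of that chamber. This also shows that when $\mu^R_\tau=\mu^L_\tau$, either side may serve as $X_-$ in the definition.

### 5.2. The strip and its polygons

Choose an irrational $\xi$ with $I=\mathbb Z\cap[\xi,\xi+\eta]$. Put
$$\Sigma=[\xi,\xi+\eta]\times\mathbb R,\qquad\mathcal W=D(U)_\Sigma,\qquad \mathcal W_A=D(U)_A\quad(A\subset\Sigma).$$
Note that $\mathcal W(d)=\mathcal W$. The equivalences $\Phi,\Phi'$ commute with restriction from $\mathcal W$. We use them to identify the right and left categories, and write the restriction functors as
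$$\rho:\mathcal W\to D(X),\qquad\rho':\mathcal W\to D(X').$$
By hypothesis $D(X')$ has a single given marking.

Starting at $(\xi,0)$, place the vectors $\bar q_i$, $i\in R$, end to end in order of increasing slope. This is the graph of a convex function $g_R$ on $[\xi,\xi+\eta]$. The vectors $-\bar q_i$, $i\in L$, define $g_L$ in the same way. Let $P^R(s)$ and $P^L(s)$ be the closed regions in $\Sigma$ above $g_R+s$ and $g_L+s$.

For $c\in\mathbb R$, let $g_c$ be the convex envelope of $\min(g_R,g_L+c)$, and put
$$P(c,s)=\{y\ge g_c(x)+s\}=\operatorname{conv}\big(P^R(s)\cup P^L(s+c)\big).$$
This is $P^R(s)$ for $c\gg0$ and $P^L(s+c)$ for $c\ll0$. Also $P(c,s)+\bar d=P(c,s+\delta)$.

We write $P^\circ$ for the interior of $P$, and *edge* means bounded edge. Vertices have $x\in\xi+\mathbb Z$, so each boundary lattice point is interior to a unique edge. For an edge $e$ of slope $\tau$, write $\lambda_e=\lambda_\tau$ and $\mu_e=\mu_\tau$, and let $J_e$ be its set of lattice points.

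If $\mu_e>0$, then both $g_R$ and $g_L$ have an edge of that slope, and $e$ contains a translate of one of them. Hence $J_e$ is always empty or of size at least $\mu_e$. We set $E_\varnothing=0$.

### 5.3. The right half-plane

Put $Y=U\cap\{z_R\neq0\}$. Lemma 3.3(a) identifies $\mathcal W$ with $D(Y)$. Let $r_1<\dots<r_p$ be the slopes of the $\bar q_i$ with $i\in R$. Put
$$\lambda_j=\lambda_{r_j},\qquad \kappa_j=\lambda_j(d)>0,\qquad Z_j=Y^{\lambda_j}=Z^R_{r_j},\qquad S^\mp_j=S_{\pm\lambda_j}\subset Y.$$

For $v\in Y$, the set $\{\tau:(1,\tau)\in\bar\sigma(v)\}$ is a nonempty closed interval, which can only shrink under specialization. Its lower end is $r_j$ if $v\in S_j^-$, and is $-\infty$ if there is no such $j$. Its upper end is described by the $S_j^+$ in the same way. So Theorem 3.1 applies to each of the following families, and (3) identifies the complements:

* all $S^-_j$, with complement $X'^R$;
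* all $S^+_j$, with complement $X^R$;
* the $S^+_j$ for $j<k$ together with the $S^-_j$ for $j>k$, with complement the semistable locus $U_k$ of the ray of slope $r_k$.

It also applies to either half of the third family, and the two halves are disjoint closed sets.

For $w\in\mathbb Z^p$, let $D_{\ge w}\subset\mathcal W$ be defined by the $p$ conditions that the $\lambda_j$-weights on $Z_j$ are at least $w_j$. It is right admissible. Write $\mathbf 1_j$ for the standard basis of $\mathbb Z^p$, and $\boldsymbol\kappa=(\kappa_j)$. Then $D_{\ge w}(d)=D_{\ge w+\boldsymbol\kappa}$.

**Lemma 5.1.**

(a) *The functor $\mathrm{gr}^{\lambda_k}_{w_k}$ induces an equivalence $D_{\ge w}/D_{\ge w+\mathbf 1_k}\simeq D(Z_k)_{w_k}$.*

(b) *If $F$ satisfies the conditions of $D_{\ge w}$ with $j>k$, and $G$ satisfies those with $j\le k$, then $\operatorname{Hom}(F,G)=0$ in $\mathcal W/D_{\ge w}$.*

(c) *We have $\mathcal W_{P^R(s)}=D_{\ge w(s)}$, where $w_j(s)=\lceil\min_{P^R(s)}\lambda_j\rceil$.*

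*Proof.* (a) Apply Theorem 3.1 to the third family, taking the window $\mathcal H\simeq D(U_k)$ whose lowest $\lambda_j$-weight is $w_j$ for each $j\neq k$. The outer factors split according to support on the $S^+_j$ or on the $S^-_j$:
$$\mathcal W=\langle\mathcal K_1^-,\mathcal K_1^+,\mathcal H,\mathcal K_2^-,\mathcal K_2^+\rangle.$$
Objects of $\mathcal K_1^+$ and $\mathcal K_2^-$ have $\lambda_j$-weights at least $w_j$ for $j\ne k$, and vanish on $Z_k$. So they lie in $D_{\ge w+\mathbf 1_k}$.

For $F\in D_{\ge w}$, Theorem 3.1 applied to each half of the family gives $\operatorname{Hom}(F,\mathcal K_1^-)=0=\operatorname{Hom}(\mathcal K_2^+,F)$. Therefore
$$D_{\ge w}=\langle\mathcal K_1^+,\mathcal H\cap D_{\ge w},\mathcal K_2^-\rangle,$$
and likewise for $w+\mathbf 1_k$. The quotient can thus be computed on $U_k$, where the claim follows from Lemma 3.3(b) and (2).

(b) Apply Theorem 3.1 to the $S_j^-$ with $j>k$. It gives a triangle $G'\to G\to G''$ in which $G'$ satisfies the conditions with $j>k$. The object $G''$ is supported on these strata and is right orthogonal to everything satisfying those conditions. Since $G''$ vanishes on $Z_j$ for $j\le k$, we have $G'\in D_{\ge w}$. So the morphisms from $F$ to $G$ in the quotient are $\operatorname{Hom}(F,G'')=0$.

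(c) The inclusion $\subset$ is clear. For the converse, $D_{\ge w(s)}$ is generated by the projections to it of the $\mathcal O(\chi)$. The factors in Theorem 3.1 are defined by supports and weights. These projections can therefore be computed with $V$ in place of $U$, equivariantly for the extra $\mathbb G_m$ that scales $V$, and then restricted to $U$. Their lifts to $\mathcal W$ can be computed in the same way.

So assume $U=V$ and that $0\ne F\in D_{\ge w(s)}$ is equivariant for scaling. Then $F$ has a finite minimal graded free resolution. Its terms $\mathcal O(\chi)$ are given by the weights of $F$ at the origin, so they have $\bar\chi\in\Sigma$. Let $s'$ be maximal such that all these $\bar\chi$ lie in $P^R(s')$, and suppose $s'<s$.

Some $\bar\chi$ lies on an edge $e$ of $P^R(s')$, say of slope $r_j$. On this edge $\lambda_j$ takes a value $k<w_j(s)$. The weight $k$ part of $F|_{V^{\lambda_j}}$ is a nonzero minimal complex, hence a nonzero object of $E_{J_e}$. Since $|J_e|=\mu^R_{r_j}$, Lemma 3.3(a) shows that its restriction to $Z_j$ is nonzero. This contradicts $F\in D_{\ge w(s)}$. ∎

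The function $w_j(s)$ jumps only at points of $r_j\xi+\mathbb Q$. Since $\xi$ is irrational, $w(s)$ increases by one vector $\mathbf 1_j$ at a time. Replacing $x$ by $-x$ gives the same results for the left half-plane.

### 5.4. Layers

For $P=P(c,s)$, call $\mathcal W_P/\mathcal W_{P^\circ}$ the *layer* of $P$. For an edge $e$, let $\mathcal E_e$ be the subcategory of the layer generated by the $\mathcal O(\chi)$ with $\bar\chi\in J_e$.

**Lemma 5.2.** *If $\lambda_e=k$ on $e$, then $\mathrm{gr}^{\lambda_e}_k:\mathcal E_e\to E_{J_e}$ is an equivalence. In a suitable order, the $\mathcal E_e$ form a semiorthogonal decomposition of the layer.*

*Proof.* Write $P^R=P^R(s)$ and $P^L=P^L(s+c)$. Each vertex of $P$ is a vertex of $P^R$ or of $P^L$. Give it type R or L accordingly, choosing one if both apply. Reading from left to right, each edge has type RL, LR, RR or LL. We may ignore edges with no lattice points.

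*Type RL.* Let $e=[u,u']$ and $\lambda=\lambda_e$. To the left of $u$, the lower boundary of $P^R$ consists of the vectors $\bar q_i$ with $i\in R$ and $\lambda(q_i)<0$. To the right of $u'$, the lower boundary of $P^L$ consists of the $-\bar q_i$ with $i\in L$ and $\lambda(q_i)<0$. These two chains and $e$ form the lower boundary of the zonotope
$$e+\sum_{\lambda(q_i)<0}[0,-\bar q_i].$$
Hence this zonotope lies in $P$.

For nonempty $N\subset\{i:\lambda(q_i)<0\}$, the segment $e-\bar q_N\subset P$ is parallel to $e$ and strictly above its line. So its relative interior lies in $P^\circ$. Thus, for $\bar\chi\in J_e$, all terms of $K^-_\lambda(\chi)$ other than $\mathcal O(\chi)$ lie in $\mathcal W_{P^\circ}$.

In the layer we therefore have $\mathcal O(\chi)\cong K^-_\lambda(\chi)$. By Lemma 3.2 this complex is right orthogonal to $\mathcal W_{P^\circ}$, so morphisms into it are unchanged by the quotient. The same lemma now gives the equivalence, and shows that **no other $\mathcal E_{e'}$ has morphisms to $\mathcal E_e$**.

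*Type LR.* Use the zonotope $e+\sum_{\lambda(q_i)>0}[0,\bar q_i]$ and the complexes $K^+_\lambda(\chi)$. The same argument gives the equivalence, and shows that **$\mathcal E_e$ has no morphisms to any other $\mathcal E_{e'}$**.

*Type RR.* Here $e$ is an edge of $P^R$, say of slope $r_j$. With $w=w(s)$, Lemma 5.1(c) gives
$$\mathcal W_{P^R}=D_{\ge w},\qquad \mathcal W_{(P^R)^\circ}=D_{\ge w+\mathbf 1_j}.$$
A line bundle $\mathcal O(\chi)$ satisfies the $i$-th condition of $D_{\ge w+\mathbf 1_j}$ whenever $\bar\chi$ is strictly above the line of the $i$-th edge of $P^R$.

The lattice points of $P\setminus(P^R)^\circ$ lie on $e$, to its left, or to its right. Those on $e$ satisfy the conditions with $i\ne j$. The others are strictly above the line of $e$. By convexity of $g_R$, those on the left satisfy the conditions with $i\ge j$, and those on the right satisfy the conditions with $i\le j$. By Lemma 5.1(b), the three groups generate a decomposition
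$$\mathcal W_P/\mathcal W_{(P^R)^\circ}=\langle\mathcal T_{\rm right},\mathcal T_e,\mathcal T_{\rm left}\rangle.$$
By Lemma 5.1(a) and (E2), $\mathrm{gr}^{\lambda_e}_k$ identifies $\mathcal T_e$ with $E_{J_e}$.

The layer of $P$ is the further quotient by a subcategory of $\mathcal T_{\rm right}$ and a subcategory of $\mathcal T_{\rm left}$. By Lemma 2.1(b), this preserves the middle factor and the semiorthogonality. We obtain the equivalence. Moreover, **between $\mathcal E_e$ and any other $\mathcal E_{e'}$, there are no morphisms from the left edge to the right edge**.

*Type LL.* By symmetry we obtain the equivalence, and **there are no morphisms from the right edge to the left edge**.

In particular, the categories of an RR edge and an LL edge are completely orthogonal. The following order is therefore semiorthogonal: the RL edges, the RR edges from right to left, the LL edges from left to right, and the LR edges. ∎

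By Lemma 5.2 and §5.1, every layer is marked, compatibly with twisting by $d$.

### 5.5. From filtrations of the strip to decompositions of $D(X)$

Put $\mathcal N=\ker\rho'$. Call a subcategory $\mathcal P\subset\mathcal W$ *good* if it contains $\mathcal P(d)$ and there are decompositions
$$\mathcal P=\langle\mathcal A,\mathcal P(d)\rangle,\qquad\mathcal P(d)=\langle\mathcal C,\mathcal N\cap\mathcal P(d)\rangle$$
such that, with $\mathcal G=\langle\mathcal A,\mathcal C\rangle$:

* $\mathcal A\subset\mathcal N$, and $\rho':\mathcal C\to D(X')$ is an equivalence;
* $\rho:\mathcal G\to D(X)$ is an equivalence, and $\rho$ is bijective on $\operatorname{Hom}(F,G)$ for all $F\in\mathcal G$ and $G\in\mathcal P$.

If $\mathcal P$ is good, a marking of $\mathcal P/\mathcal P(d)\simeq\mathcal A$ and the given marking of $D(X')\simeq\mathcal C$ determine a marking of $D(X)$.

**Lemma 5.3.** *Every $D_{\ge w}$ is good.*

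*Proof.* Theorem 3.1, for the strata $S_j^-$ and the vector $w+\boldsymbol\kappa$, gives both decompositions and the first condition. It also gives $\mathcal G=D_{\ge w}\cap D_{<w+\boldsymbol\kappa}$. Since $\kappa_j+\eta_{\lambda_j}=\eta_{-\lambda_j}$, the category $\mathcal G$ consists of the objects with $\lambda_j$-weights in $[w_j,w_j+\eta_{-\lambda_j})$ for all $j$. This is a window for the strata $S_j^+$. Theorem 3.1 for those strata gives the second condition. ∎

**Lemma 5.4.** *Let $\mathcal P$ be good, and let $\mathcal P(d)\subset\mathcal P'\subset\mathcal P$ with $\mathcal P'$ right admissible in $\mathcal P$. Then $\mathcal P'$ is good.*

*Given markings of $\mathcal P/\mathcal P'$ and $\mathcal P'/\mathcal P(d)$, mark $\mathcal P(d)/\mathcal P'(d)$ by twisting. Then $\mathcal P$ and $\mathcal P'$ determine the same marking of $D(X)$.*

*Proof.* Write $\mathcal P=\langle\mathcal A_1,\mathcal P'\rangle$ and $\mathcal P'=\langle\mathcal A_2,\mathcal P(d)\rangle$, so that $\mathcal A=\langle\mathcal A_1,\mathcal A_2\rangle$. Since $\mathcal A_1(d)\subset\mathcal N$,
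$$\mathcal P'=\langle\mathcal A_2,\mathcal A_1(d),\mathcal P'(d)\rangle=\langle\mathcal A_2,\mathcal C,\mathcal A_1(d),\mathcal N\cap\mathcal P'(d)\rangle.$$
Put $\mathcal G'=\langle\mathcal A_2,\mathcal C,\mathcal A_1(d)\rangle$. By Lemma 2.1(c),
$$D(X)=\langle\rho\mathcal A_2,\rho\mathcal C,\rho\mathcal A_1(d)\rangle, \tag{4}$$
and (4) gives the marking determined by $\mathcal P$.

We check that $\rho$ is bijective on $\operatorname{Hom}(F,G)$ for $F\in\mathcal G'$ and $G\in\mathcal P'$.

* If $F$ is in $\mathcal A_2$ or $\mathcal C$, this holds because $\mathcal P$ is good.
* If $F\in\mathcal A_1(d)$ and $G\in\mathcal P(d)$, it holds by twisting.
* If $F\in\mathcal A_1(d)$ and $G\in\mathcal A_2$, both sides vanish, the target by (4).

Hence $\rho:\mathcal G'\to D(X)$ is an equivalence, and $\mathcal G'$ is mutable. Write $\langle\mathcal C,\mathcal A_1(d)\rangle=\langle\mathcal A_1(d),\mathcal C'\rangle$. Then $\mathcal P'(d)=\langle\mathcal C',\mathcal N\cap\mathcal P'(d)\rangle$. The mutation $\mathcal C\simeq\mathcal C'$ commutes with $\rho'$, because $\rho'$ kills $\mathcal A_1(d)$. So $\mathcal P'$ is good, and the markings agree by Lemma 2.1(a). ∎

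Call $c\in\mathbb R$ *good* if all the $\mathcal W_{P(c,s)}$ are good and each is right admissible in the larger ones. In that case $\mathcal W_{P(c,s)}/\mathcal W_{P(c,s+\delta)}$ is filtered by finitely many layers, so it is marked. We obtain a marking $\mathfrak m_c$ of $D(X)$. By Lemma 5.4 it is independent of $s$.

**Lemma 5.5.** *Every $c\gg0$ is good, and $\mathfrak m_c$ is the marking induced through the right half-plane. The same holds for $c\ll0$ and the left half-plane.*

*Proof.* By symmetry we need only treat $c\gg0$. Goodness follows from Lemmas 5.1(c) and 5.3. The filtration consists of the $D_{\ge u}$, where $u$ runs along a monotone lattice path from some $w$ to $w+\boldsymbol\kappa$. By (E2), its layers are marked through the equivalences of Lemma 5.1(a).

Any other monotone path gives the same marking. Indeed, for $i<j$, Lemma 5.1(b) shows that the images of $D_{\ge u+\mathbf 1_i}$ and $D_{\ge u+\mathbf 1_j}$ in $D_{\ge u}/D_{\ge u+\mathbf 1_i+\mathbf 1_j}$ are semiorthogonal. By Lemma 5.1(a), each maps by an equivalence of marked categories onto the quotient by the other. So they form a decomposition, and both orders of the two steps give the marking of this decomposition.

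Choose the path that raises $u_p$ fully, then $u_{p-1}$, and so on. With $\mathcal G$ as in Lemma 5.3,
$$D_{\ge u}=\langle\mathcal G\cap D_{\ge u},\ \mathcal N\cap D_{\ge w+\boldsymbol\kappa}\rangle.$$
So $\mathfrak m_c$ is given by the filtration $\mathcal G\cap D_{\ge u}$, which runs from $\mathcal G\simeq D(X^R)$ down to $\mathcal C\simeq D(X'^R)$.

Consider the stage at which $u_k$ is being raised. The permitted $\lambda_j$-weights form an interval of length $\eta_{-\lambda_j}$ for $j<k$, and of length $\eta_{\lambda_j}$ for $j>k$. These conditions define a window for the third family in §5.3. Restriction therefore identifies $\mathcal G\cap D_{\ge u}$ with the objects of $D(U_k)$ whose $\lambda_k$-weights lie in $[u_k,w_k+\eta_{-\lambda_k})$. By Lemma 3.3, this is exactly the filtration that induces the marking across the ray of slope $r_k$. All other facets in the right half-plane have $Z=\varnothing$. ∎

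### 5.6. Varying the polygon

It remains to compare nearby values of $c$. We do this by refining both filtrations to a common one.

Let $P=P(c,s)$. A set $A$ of lattice points of $P$ is *allowed* if:

* it contains the lattice points of $P^\circ$;
* for each edge $e$, the set $A\cap e$ is consecutive, and is empty or of size at least $\mu_e$.

By Lemma 5.2, $\mathcal W_A/\mathcal W_{P^\circ}$ then has a decomposition with factors $E_{A\cap e}$. An inclusion $A'\subset A$ of allowed sets is a *step* if it changes a single edge $e$ in one of two ways:

1. $|A'\cap e|\ge\mu_e$, and one point $\bar\chi$ is added;
2. $\mu_e>0$, $A'\cap e=\varnothing$, and a set $J$ of $\mu_e$ points is added.

By Lemma 2.1(b) and (E1), the quotient $\mathcal W_A/\mathcal W_{A'}$ is identified with a marked category. In type 1 this is $D(B)_{\bar\chi}$, through the weight $\bar\chi$ part of restriction to $B$. In type 2 it is $E_J$, through $\mathrm{gr}^{\lambda_e}_k$. These functors are defined on all of $\mathcal W$. So the marking of a step depends only on $A'$, $A$, the type, and in type 2 the slope. It does not otherwise depend on $P$.

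Suppose the layer of $P$ is mutable. Then Lemma 2.1(b) and (E1) give the following.

**(∗)** Each allowed set defines an admissible subcategory of the layer. Every chain of steps from $P^\circ$ to $P$ gives the marking of the layer.

**Lemma 5.6.** *Fix $c$, and let $c'$ be sufficiently close to $c$. Each $P(c,s)$ has the same lattice points as some $P(c',s')$. Each step for a polygon $P(c',s')$ is a step for some $P(c,s)$, with the same marking.*

*Proof.* On the lattice points of $\Sigma$, the function $y-g_c(x)$ takes values in finitely many cosets of $\mathbb Z$. Since $|g_c-g_{c'}|\le|c-c'|$, all strict inequalities between its values persist for $c'$ near $c$. This proves the first assertion.

It also shows the following. If $P'=P(c',s')$ has boundary lattice points, then they all lie on the boundary of a single $P=P(c,s)$, and on lattice points
$$P^\circ\subset P'^\circ\subset P'\subset P.$$
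Let $A$ be allowed for $P'$. By convexity of $P'$, it meets each edge of $P$ in consecutive points. For edges with $\mu_e=0$, nothing more is required for $A$ to be allowed for $P$.

Now let $\tau$ be one of the finitely many slopes with $\mu_\tau>0$. Both $g_R$ and $g_L+c$ have an edge of slope $\tau$. The edge of $g_c$ of this slope is their convex hull if they are collinear, and otherwise is the one on the lower line. Hence $P$ and $P'$ have edges $e$ and $e'$ of slope $\tau$, and for $c'$ near $c$ the $x$-range of $e'$ is contained in that of $e$. If $J_e\neq\varnothing$, then $e$ has at least $\mu_\tau$ lattice points over the $x$-range of $e'$, and there are three cases.

* The line of $e$ is below $e'$. Then $A\cap e=\varnothing$.
* The line of $e$ contains $e'$. Then $A\cap e=A\cap e'$.
* The line of $e$ is above $e'$. Then $P'^\circ$ already contains at least $\mu_\tau$ points of $J_e$.

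So $A$ is allowed for $P$.

Finally consider a step $A'\subset A$ for $P'$. Suppose it changes an edge $e'$ with $\mu_{e'}>0$. The lattice points of $e'$ lie on the boundary of $P$, over the $x$-range of the parallel edge $e$. So we are in the second case, and the step has the same type and slope for $P$.

Otherwise the step has type 1 and adds a single point, lying on some edge $e$ of $P$. Either $\mu_e=0$ or we are in the third case. In both situations $|A'\cap e|\ge\mu_e$, so the step has type 1 for $P$ as well. ∎

*End of the proof of Theorem 4.2.* Let $c'$ be close to $c$ as in Lemma 5.6. If $c'$ is good then so is $c$, because the filtration for $c$ is a subfiltration of the one for $c'$.

Conversely, suppose $c$ is good. Its layers are equivalent to components of $D(X)$, so they are mutable. Each $\mathcal W_{P(c',s')}$ is given by an allowed set for some $P=P(c,s)$. By (∗) it has admissible image in the layer of $P$, so it is right admissible in $\mathcal W_P$. It is then right admissible in all larger members of either filtration, and it is good by Lemma 5.4. Thus $c'$ is good.

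When both are good, refine the $c'$-filtration between $\mathcal W_{P(c,s+\delta)}$ and $\mathcal W_{P(c,s)}$ to a chain of steps. By Lemma 5.6 and (∗), this one chain computes both $\mathfrak m_c$ and $\mathfrak m_{c'}$.

So the set of good $c$ is open and closed in $\mathbb R$, and $\mathfrak m_c$ is locally constant on it. By Lemma 5.5 this set is nonempty. It is therefore all of $\mathbb R$, and $\mathfrak m_c$ is constant. Comparing $c\gg0$ with $c\ll0$ proves the theorem. ∎

This completes the proofs of Theorem 4.1 and Theorem A.

## 6. The corollaries

*Proof of Corollary B.* If $[X/T]$ is proper and nonempty, then $\mathbb C[V]^T=\mathbb C$, so the weights lie in an open half-space. Every minimal phase of positive rank occurring in the algorithm is then empty, and the phase of rank zero is a point. Each factor is thus generated by an exceptional object, unique up to shift. Mutations of such decompositions are the braid group action, so Theorem A applies. ∎

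*Proof of Corollary C.* The cotwist of the spherical functor of the wall is, up to shift, the Serre functor of $D^b[Z/(T/\lambda)]$. Consequently, for every semiorthogonal decomposition of this category, the restrictions of the functor to the factors are spherical, and its twist is the ordered product of their twists. This is [HLSh, Theorem 4.14], as applied in [KS, §4.1].

Apply this to two decompositions that differ by one mutation $\langle\mathcal A,\mathcal B\rangle=\langle\mathcal B,\mathcal A'\rangle$. Cancelling the other factors gives $T_{\mathcal A}T_{\mathcal B}\cong T_{\mathcal B}T_{\mathcal A'}$. The tuple therefore changes by the Hurwitz move
$$(T_{\mathcal A},T_{\mathcal B})\mapsto(T_{\mathcal B},\,T_{\mathcal B}^{-1}T_{\mathcal A}T_{\mathcal B}).$$
By Theorem A, any two outputs for $Z$ are joined by such mutations. ∎
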